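\documentclass[pre,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Rough at weak coupling: Controlled exponents for a generalized Kardar-Parisi-Zhang surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the scaling exponents of the algebraically rough phase of a generalized Kardar-Parisi-Zhang equation with local and nonlocal nonlinearities [Jana {\em et al}., Phys. Rev. E {\bf 109}, L032104 (2024)] in a controlled expansion. They were previously known only from a mode-coupling approximation. We show that the ratio $\gamma$ of the two nonlinear couplings is marginal to all orders, and obtain the two-loop flow in closed form. Near both edges of the rough phase, the flow ends on a stable line of fixed points at weak coupling. In two dimensions the roughness exponent is $\chi\simeq2.736\,(0.1607-\gamma)$ near one edge and $\chi\simeq0.1806\,(\gamma+1.3829)$ near the other. These slopes receive no higher-loop corrections, and differ from the mode-coupling values by factors of about two and seven. Above two dimensions the fixed line merges with the roughening transition, which removes a one-loop divergence that had been interpreted as crumpling.
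\end{abstract}

\maketitle

The Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz} is the standard continuum description of kinetic roughening. Its scaling is specified by a roughness exponent $\chi$ and a dynamic exponent $z$: a surface of linear size $L$ has a width $W\sim L^{\chi}$ and relaxes in a time $\tau\sim L^{z}$. In dimensions $d\ge2$, no small parameter is available for the rough phase. The dynamic renormalization group (RG) has no stable nontrivial fixed point there, either at two loops~\cite{frey,wiese2} or at any higher order~\cite{lassig,wiese}. The exponents are therefore estimated from mode-coupling theories (MCT)~\cite{mct}, from the nonperturbative RG~\cite{canet}, or from simulations, which give $\chi=0.3869(4)$ in two dimensions (2D)~\cite{pagnani}.

Jana, Haldar and Basu~\cite{jhb} added a nonlocal term with the same scaling dimension as the KPZ nonlinearity. Without chirality, their generalized KPZ (G-KPZ) equation is
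\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\bm\nabla h)^2+\lambda_1Q_{ij}(\nabla_ih\nabla_jh)+\eta ,
\label{gkpz}
\end{equation}
where $Q_{ij}$ multiplies each Fourier mode by $k_ik_j/k^2$ and $\eta$ is Gaussian white noise of strength $2D$. The dimensionless parameters are $\gamma=\lambda_1/\lambda$ and $g=k_d\lambda^2D/\nu^3$, with $k_d$ the area of the unit sphere divided by $(2\pi)^d$. At one loop in 2D, $dg/dl=-\tilde Ag^2$, where $l$ is the logarithm of the length scale and
\begin{equation}
\tilde A(\gamma)=\tfrac18(9\gamma^2+11\gamma-2).
\end{equation}
The zeros of $\tilde A$ are $\gamma_{c1,c2}=(-11\pm\sqrt{193})/18$. Outside the window $\gamma_{c2}<\gamma<\gamma_{c1}$ the surface is logarithmically rough~\cite{jhb}, and inside it $g$ grows. Jana and Basu~\cite{jb} studied the window by one-loop MCT and obtained
\begin{equation}
\chi_{\rm MCT}=\frac{-16\tilde A(\gamma)}{36\gamma^2+42\gamma+12}.
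\label{mct}
\end{equation}
This describes a rough phase with continuously varying exponents, which gives way to a crumpled phase where $\chi_{\rm MCT}>1$.

Two questions remain about this rough phase. First, Galilean invariance was known to protect only the combination $\bar\lambda=\lambda+2\lambda_1$. The same vertices occur in a model of chemotaxis, for which a Ward identity for this one combination was given in Ref.~\cite{chemo}. Whether $\gamma$ flows beyond one loop was left open in Ref.~\cite{jb}; if it does, the continuous variation of $\chi$ is lost. The concern is real, since a coupling of the conserved KPZ equation that is unrenormalized at one loop does renormalize at two~\cite{janssen}. Second, MCT omits vertex corrections without a small parameter, so the error of Eq.~(\ref{mct}) is unknown.

In this Letter we settle the first question and, near both edges of the window, the second. We show that (i) $\lambda$ and $\lambda_1$ are separately unrenormalized to all orders, and (ii) the two-loop term stops the growth of $g$ at a value proportional to $\delta\gamma=|\gamma-\gamma_c|$, where $\gamma_c$ is either edge. The rough phase is then governed by a stable fixed line that perturbation theory can reach, with exponents that are asymptotically exact as $\delta\gamma\to0$. The mechanism is the one found by Caswell and by Banks and Zaks in gauge theories~\cite{bz}. We further find (iii) a new roughness law on the edges themselves, and (iv) the dimension at which the fixed line disappears. Complete derivations are in the Supplemental Material (SM).

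We begin with (i). The nonlinear part of Eq.~(\ref{gkpz}) is $M_{ij}T_{ij}$, where
\begin{equation}
M_{ij}=\frac{\lambda}{2}\delta_{ij}+\lambda_1Q_{ij},\qquad T_{ij}=\nabla_ih\nabla_jh .
\end{equation}
In every correction to the vertex, the external response leg carries $M_{ij}$ as an overall factor. The rest of the graph is a correction to the local tensor $T_{ij}$. Its divergence is fixed by the mean of $T_{ij}$ on a surface with uniform tilt ${\bf c}$. A tilt only advects the fluctuations, with velocity $-\bar\lambda{\bf c}$, and advection leaves equal-time averages unchanged. Hence
\begin{equation}
\langle T_{ij}\rangle_{\bf c}=\langle T_{ij}\rangle_{\bf 0}+c_ic_j .
\label{ward}
\end{equation}
The trace and the traceless part of Eq.~(\ref{ward}) are two independent conditions, and together they protect both couplings. Galilean invariance is used in a similar way for composite operators in turbulence~\cite{aav}. It follows that $\gamma$ is an RG invariant and only $\nu$ and $D$ run.

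We now turn to their flow. With $\zeta_\nu=d\ln\nu/dl$ and $\zeta_D=d\ln D/dl$, write
\begin{equation}
\zeta_\nu=\tilde Cg+\tilde C_2g^2+\dots,\quad \zeta_D=\tilde Bg+\tilde B_2g^2+\dots .
\end{equation}
The one-loop coefficients in 2D are $\tilde C=\gamma(5+4\gamma)/8$ and $\tilde B=(2+4\gamma+3\gamma^2)/8$~\cite{jhb}. In $d=2+\epsilon$ we have $dg/dl=g(\zeta_D-3\zeta_\nu-\epsilon)$, that is,
\begin{equation}
\frac{dg}{dl}=-g\left[\epsilon+\tilde Ag+\tilde A_2g^2+O(g^3,\epsilon g)\right],
\label{flow}
\end{equation}
with $\tilde A=3\tilde C-\tilde B$ and $\tilde A_2=3\tilde C_2-\tilde B_2$. In the SM we express $\zeta_\nu$ and $\zeta_D$ through equal-time cumulants, which reduces all two-loop integrals to elementary ones. The result is
\begin{align}
\tilde A_2=\frac{\gamma}{128}\big[&69-60G+(94-204G)\gamma\nonumber\\
&+(552G-167)\gamma^2+(414G-93)\gamma^3\big],
\label{A2}
\end{align}
where $G=\ln(4/3)$. In 2D this coefficient is unchanged by any redefinition $g\to g+c(\gamma)g^2$, so it does not depend on the renormalization scheme. It vanishes at $\gamma=0$, as it must for the KPZ equation~\cite{lassig,wiese2}.

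The decisive fact is that $\tilde A_2>0$ at {\em both} edges; see Table~\ref{tab}. Just inside the window, $\tilde A\simeq-\sqrt{193}\,\delta\gamma/8$ is small and negative. In 2D, Eq.~(\ref{flow}) then has the fixed point
\begin{equation}
g^*=-\tilde A/\tilde A_2+O(\delta\gamma^2).
\end{equation}
It is stable, with correction-to-scaling exponent $\omega\simeq\tilde A^2/\tilde A_2$. It attracts every nonzero bare coupling below a bound that stays finite as $\delta\gamma\to0$. At a fixed point, $z=2-\zeta_\nu$ and $2\chi=\zeta_D-\zeta_\nu-\epsilon=2\zeta_\nu$. Therefore
\begin{equation}
\chi=2-z=\frac{\sqrt{193}\,\tilde C(\gamma_c)}{8\,\tilde A_2(\gamma_c)}\,\delta\gamma+O(\delta\gamma^2).
\label{chi}
\end{equation}
Three and more loops contribute only to the $O(\delta\gamma^2)$ term. Numerically,
\begin{equation}
\chi\simeq
\begin{cases}
2.736\,(\gamma_{c1}-\gamma), & \gamma\to\gamma_{c1}^-,\\
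0.1806\,(\gamma-\gamma_{c2}), & \gamma\to\gamma_{c2}^+ .
\end{cases}
\end{equation}
This establishes the fixed lines conjectured in Ref.~\cite{jb} near their end points, and shows that they end at $g=0$. It also shows that MCT is right about the linear onset of $\chi$ but not about its size. Equation~(\ref{mct}) gives nearly equal slopes at the two edges, whereas the true slopes differ by a factor of 15.

\begin{table}[t]
\caption{Properties of the two edges of the rough phase, to leading order in $\delta\gamma=|\gamma-\gamma_c|$. The entries are numerical values of closed-form expressions given in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\gamma_{c1}=0.16069$ & $\gamma_{c2}=-1.38291$\\ \hline
$\tilde C$ & 0.11334 & 0.09190\\
$\tilde A_2$ & 0.07195 & 0.88383\\
$g^*/\delta\gamma$ & 24.14 & 1.965\\
$\chi/\delta\gamma$ & 2.736 & 0.1806\\
$\chi_{\rm MCT}/\delta\gamma$ & 1.412 & 1.220\\
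$\omega/\delta\gamma^2$ & 41.9 & 3.41\\
$b$ & 0.598 & 0.138\\
$(d_U-2)/\delta\gamma^2$ & 10.48 & 0.853
\end{tabular}
\end{ruledtabular}
\end{table}

Exactly on an edge, $g$ does not flow at one loop, and the two-loop term takes over. It gives $g\simeq(2\tilde A_2l)^{-1/2}$. Since $\tilde B=3\tilde C$ there, $\ln(D/\nu)\simeq2\tilde C\int g\,dl$. The squared width is $W^2\sim\int dl\,D/\nu$, so
\begin{equation}
\ln W\simeq b\sqrt{\ln L},\qquad b=\tilde C\sqrt{2/\tilde A_2}.
\label{edge}
\end{equation}
The width thus grows faster than any power of $\ln L$ and more slowly than any power of $L$. Slightly inside the window, a surface with bare coupling $g\gg g^*$ follows Eq.~(\ref{edge}) until $\ln L\sim1/\omega$, and only then crosses over to the power law (\ref{chi}).

We next consider $d>2$. For $\tilde A<0$ and $\epsilon=O(\tilde A^2)$, the three terms kept in Eq.~(\ref{flow}) are of the same order and the omitted ones are smaller. Besides the smooth fixed point $g=0$, there are two more,
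\begin{equation}
g_\pm=\frac{|\tilde A|\pm\sqrt{\tilde A^2-4\epsilon\tilde A_2}}{2\tilde A_2},\qquad \chi_\pm=\tilde Cg_\pm .
\end{equation}
The stable one, $g_+$, is the rough phase, and the unstable one, $g_-$, is the roughening transition. The MCT equation of Ref.~\cite{jb} has the same quadratic form in this regime, with $(36\gamma^2+42\gamma+12)/16$ in place of the correct coefficient $\tilde A_2/\tilde C$. The two fixed points merge and annihilate, in the manner discussed in Ref.~\cite{kaplan}, at
\begin{equation}
d_U=2+\frac{\tilde A^2}{4\tilde A_2}+O(\delta\gamma^3).
\end{equation}
This is the upper critical dimension of the weakly coupled rough phase.

The merger also bears on crumpling. At one loop the roughening transition has $\chi=-\epsilon\tilde C/\tilde A$, which diverges as an edge is approached. Reference~\cite{jb} inferred from this a direct transition from the smooth phase to a crumpled one. However, $g_+g_-=\epsilon/\tilde A_2$, so
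\begin{equation}
\chi_-\le\tilde C\sqrt{\epsilon/\tilde A_2}\ll1 .
\end{equation}
For small $\epsilon$, the transition disappears at $|\tilde A|\sim\sqrt\epsilon$, well before the one-loop exponent would reach unity at $|\tilde A|\sim\epsilon$. The divergence is an artifact of the one-loop truncation, and any transition that survives there must lie at $g=O(1)$.

In summary, the nonuniversality of the G-KPZ equation is protected by symmetry to all orders, and its rough phase can be calculated systematically near both edges. These are results of the perturbative RG, with the usual assumption that its series are asymptotic. They do not reach the middle of the window, so we neither confirm nor exclude the 2D crumpled phase proposed there. We close with an observation. The scheme-independent ratio $-\tilde A\tilde C/\tilde A_2$, which gives $\chi$ near the edges, has the finite limit $20/(69-60G)=0.3866$ as $\gamma\to0$. This is close to the simulated KPZ exponent~\cite{pagnani}. Since $g^*$ diverges in that limit, it is not a derivation of the KPZ exponent, and the agreement may be accidental. A three-loop calculation would test it.

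\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{Galilean invariance and nonrenormalization}

We use dimensional regularization and add a damping term $-\kappa h$ to Eq.~(\ref{gkpz}) as an infrared regulator. The action is
\begin{equation}
{\cal S}=\int_{{\bf x},t}\left\{\hat h(\partial_t+\kappa-\nu\nabla^2)h-D\hat h^2-(M_{ij}\hat h)\,T_{ij}\right\},
\end{equation}
where $\hat h$ is the response field. The tensor $M_{ij}$ satisfies
\begin{equation}
M_{ij}({\bf q})\,q_j=\tfrac12\bar\lambda\,q_i .
\label{Mq}
\end{equation}
We show by induction on the number of loops that counterterms for $\nu$ and $D$, and a shift of the mean height, remove all divergences.

Consider a one-particle irreducible (1PI) graph with $\hat N\ge1$ external response legs and $N$ external height legs. Each response leg supplies an overall factor $M_{ij}$, and each height leg an overall factor of its momentum. Strip off these factors. In 2D the stripped graph has degree of divergence $4-2\hat N-N$.

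Each remaining projector $Q_{ij}({\bf q})$ sits on one end of an internal response line, whose other end supplies a factor ${\bf q}$. This product is homogeneous and smooth for ${\bf q}\neq0$, and its first two derivatives are locally integrable. The usual Taylor subtraction therefore applies. Once subdivergences are removed, the divergence of the stripped graph is an isotropic polynomial in the external momenta. There are four cases.
\begin{itemize}
\item $(\hat N,N)=(1,0)$. This is a constant, which shifts the mean height.
\item $(\hat N,N)=(1,1)$. The divergence is $M_{ij}({\bf k})$ contracted with a combination of $k^2\delta_{ij}$ and $k_ik_j$. It is proportional to $k^2$ and renormalizes $\nu$.
\item $(\hat N,N)=(2,0)$. The divergence is $M_{ij}({\bf k})M_{i'j'}({\bf k})$ contracted with a constant isotropic tensor. It is independent of ${\bf k}$ and renormalizes $D$.
\item $(\hat N,N)=(1,2)$. The sum of graphs at a given order is $M_{ij}({\bf k})\,p_{i'}q_{j'}X_{ij,i'j'}$, where ${\bf p}$ and ${\bf q}$ are the height momenta and $X$ is at most logarithmically divergent.
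\end{itemize}
Only the last case can renormalize $\lambda$ or $\lambda_1$. A logarithmic divergence does not depend on the external momenta and frequencies, so we may set these to zero in $X$. Then $X$ is isotropic and symmetric in $ij$, and hence also symmetric in $i'j'$. It is thus determined by $X_{ij,i'j'}c_{i'}c_{j'}$. Up to a constant factor, this is the $O(c^2)$ term of the 1PI loop graphs for $\langle T_{ij}\rangle$ in the background $h={\bf c}\cdot{\bf x}$.

In a 1PI graph, a background leg can attach only as a two-point insertion on an internal line. By Eq.~(\ref{Mq}), the insertion on a line of momentum ${\bf q}$ equals $i\bar\lambda\,{\bf c}\cdot{\bf q}$. Summing all insertions replaces the frequency $\Omega$ of every line by $\Omega+\bar\lambda\,{\bf c}\cdot{\bf q}$. This shift is linear in ${\bf q}$, so it respects the conservation laws at the vertices. Neither the vertices nor the noise depend on frequency, so a shift of the loop frequencies removes ${\bf c}$ entirely. The same holds for graphs containing lower-order counterterms for $\nu$ and $D$. Hence $X=0$ at zero momenta and frequencies, which is Eq.~(\ref{ward}). No vertex counterterm is needed, and the induction is complete.

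The same vertex function, contracted first with $M_{ij}({\bf k})$ and then evaluated with one soft height leg, involves only $\bar\lambda$, by Eq.~(\ref{Mq}). This is why the usual Ward identity gives one condition rather than two.

\section{Renormalization group calculations}

\subsection{Equal-time cumulants}

Equal-time expansions have a long history for the KPZ equation; see, e.g., Ref.~\cite{se}. Here we use one as a strict perturbation series. We set $\nu=D=\lambda=1$, so that $\lambda_1=\gamma$ and $\bar\lambda=1+2\gamma$, and restore one factor of $g$ per loop. Formulas are written for $\kappa=0$.

For a triad ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$, define the symmetric quantities
\begin{equation}
\Sigma=a_1+a_2+a_3,\quad P=a_1a_2a_3,\quad \Delta=a_2a_3-({\bf k}_2\cdot{\bf k}_3)^2,\quad \Theta=\Delta/P,
\end{equation}
where $a_m=k_m^2$. Equation~(\ref{gkpz}) becomes $\partial_th_{{\bf k}_1}=-a_1h_{{\bf k}_1}-\int_{{\bf k}_2}V_1h_{-{\bf k}_2}h_{-{\bf k}_3}+\eta_{{\bf k}_1}$, with
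\begin{equation}
V_1=M_{ij}({\bf k}_1)k_{2i}k_{3j}=\alpha(2a_1-\Sigma)+\gamma\,\frac{\Delta}{a_1},\qquad \alpha=\frac{1+2\gamma}{4}.
\label{V}
\end{equation}
The vertices $V_2$ and $V_3$ follow by permutation. Since $\sum_ma_m(2a_m-\Sigma)=-4\Delta$, we have
\begin{equation}
Y\equiv\sum_ma_mV_m=(\gamma-1)\Delta,\qquad R_m\equiv\frac{Y}{a_m}-V_m=\alpha(\Sigma-2a_m)-\frac{\Delta}{a_m}.
\label{Y}
\end{equation}
The equal-time cumulants $C_N$ of $h$ obey
\begin{align}
\partial_tC_2({\bf k}_1)&=2-2a_1C_2({\bf k}_1)-2\int_{{\bf k}_2}V_1C_3,\label{C2}\\
\partial_tC_3&=-\Sigma C_3-2\left[V_1C_2({\bf k}_2)C_2({\bf k}_3)+\text{cyclic}\right].\label{C3}
\end{align}
In Eq.~(\ref{C3}) we dropped a term $\int VC_4$, which first matters at three loops. In the steady state, to lowest order,
\begin{equation}
C_2=\frac1{a_1},\qquad C_3=\frac{2(1-\gamma)\Theta}{\Sigma},\qquad C_2^{(1)}=-\frac1{a_1}\int_{{\bf k}_2}V_1C_3,
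\label{steady}
\end{equation}
where the superscript $(1)$ denotes a one-loop correction.

We also need $C_4=C_4({\bf k}_1,-{\bf k}_1,{\bf k}_2,-{\bf k}_2)$ at tree level. Its equation contains the terms $-2VC_2C_3$, one for each ordered pair of legs. The four pairs with opposite momenta vanish, because a height leg of the vertex then has zero momentum. The other eight give
\begin{equation}
(a_1+a_2)\,C_4=-2\left(\frac{V_1}{a_2}+\frac{V_2}{a_1}\right)C_3+({\bf k}_2\to-{\bf k}_2).
\label{C4}
\end{equation}

\subsection{Effective $\nu$ and $D$ as linear responses}

Let $\nu_e$ and $D_e$ be defined by the 1PI two-point functions at zero frequency and ${\bf k}\to0$, with $\kappa>0$. Let ${\bf n}={\bf k}/k$. For each wave vector ${\bf q}$ define
\begin{equation}
x=({\bf n}\cdot{\bf q})^2/q^2,\qquad u=\tfrac12+\gamma x,\qquad v=\gamma-\tfrac12+x,
\end{equation}
with a subscript $m$ when ${\bf q}={\bf k}_m$. Then $M_{ij}({\bf k})q_iq_j=q^2u$. As we explain next, both effective parameters have the form
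\begin{equation}
\nu_e=\nu+\int_{\bf q}q^2u\;\delta C_2^{\nu}({\bf q}),\qquad D_e=D+\int_{\bf q}q^2u\;\delta C_2^{D}({\bf q}).
\label{eff}
\end{equation}
Here $\delta C_N$ is the steady solution of Eqs.~(\ref{C2}) and (\ref{C3}), linearized and supplemented by sources $S_N$.

{\em Sources for $\nu_e$.} Hold the mean height at a small static profile $H$ of wave vector ${\bf k}$. The averaged equation contains $\nu\nabla^2H+M_{ij}\langle T_{ij}\rangle$. This gives the first of Eqs.~(\ref{eff}), with $\delta C_2^\nu$ the response of the fluctuations per unit $\nabla^2H$. By Eq.~(\ref{V}), to order $k^2$ the equation for the fluctuation $\phi=h-H$ acquires the terms
\begin{equation}
\bar\lambda\,\bm\nabla H\cdot\bm\nabla\phi+2\gamma(\nabla^2H)(1-x)\,\phi ,
\end{equation}
where $x$ acts in Fourier space. Near any point, $\bm\nabla H={\bf c}+(\nabla^2H)\,{\bf n}({\bf n}\cdot{\bf x})$. The constant ${\bf c}$ drops out of equal-time cumulants. Fourier transforming the rest gives
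\begin{equation}
S_N^\nu=\Big[-\bar\lambda(N-1+{\cal D})+2\gamma\sum_{m=1}^N(1-x_m)\Big]C_N,\qquad
{\cal D}=\sum_m({\bf n}\cdot{\bf k}_m)\Big({\bf n}\cdot\frac{\partial}{\partial{\bf k}_m}\Big).
\label{Snu}
\end{equation}
In the term $N-1$, each leg contributes $1$ and the momentum-conserving delta function contributes $-1$.

{\em Sources for $D_e$.} Let $f=M_{ij}({\bf n})T_{ij}$ and $F=\int d^dx\,f$. Then $D_e=D+\int_0^\infty dt\,\langle f(t)F(0)\rangle_c$. There is no cross term with $\eta$, since spatially uniform noise does not change $\bm\nabla h$. Now weight the steady state by $e^{\theta F}$ and let it relax. At first order in $\theta$, its cumulants obey the linearized equations. Integrating these over time turns the initial values into sources, $S_N^D=\langle h\cdots h\,F\rangle_c$. To the order needed,
\begin{equation}
S_2^D=2a_1u_1C_2^2+\int_{{\bf k}_2}a_2u_2C_4,\qquad S_3^D=2C_3\sum_mu_m .
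\label{SD}
\end{equation}

At lowest order, Eqs.~(\ref{Snu}) and (\ref{SD}) give $\delta C_2=S_2/(2q^2)=w/q^4$, where $w=v$ for $\nu_e$ and $w=u$ for $D_e$. At the next order the linearized equations read
\begin{equation}
2a_1\,\delta C_2^{(1)}=S_2^{(1)}-2\int_{{\bf k}_2}V_1\,\delta C_3,\qquad
\Sigma\,\delta C_3=S_3-\frac2P\sum_mw_mR_m .
\label{lin}
\end{equation}

\subsection{Running parameters}

We define $\nu(\mu)$ and $D(\mu)$ by Eqs.~(\ref{eff}) with $\kappa=0$ and the ${\bf q}$ integral restricted to $q>\mu$. The limit $\kappa\to0$ exists at fixed ${\bf q}$, as the explicit integrals below show. The difference between $\delta C_2$ at $\kappa>0$ and at $\kappa=0$ decays by an extra power of $q$. Hence $\nu(\mu)$ and $D(\mu)$ differ from $\nu_e$ and $D_e$ by ultraviolet-finite amounts, and they define a renormalization scheme.

Take $l=-\ln\mu$ and choose units with $\mu=\nu(\mu)=D(\mu)=1$. Then $\zeta_\nu$ and $\zeta_D$ equal $g\langle u\,\delta C_2\rangle$ at $q=1$, where $\langle\cdot\rangle$ from now on denotes the average over ${\bf n}$. At one loop,
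\begin{equation}
\tilde C=\langle uv\rangle,\qquad \tilde B=\langle u^2\rangle .
\end{equation}
With $\langle x\rangle=1/d$ and $\langle x^2\rangle=3/[d(d+2)]$, these agree with Refs.~\cite{jhb,jb} in every dimension. By Eq.~(\ref{lin}), the two-loop coefficient ($\tilde C_2$ for $w=v$, and $\tilde B_2$ for $w=u$) is
\begin{equation}
\frac12\big\langle u_1S_2^{(1)}\big\rangle-\int'\frac{V_1}{\Sigma}\langle u_1S_3\rangle+2\int'\frac{V_1}{\Sigma P}\sum_mR_m\langle u_1w_m\rangle .
\label{master}
\end{equation}
Here $\int'$ stands for $\int d^2k_2/(2\pi)$ at $a_1=1$, with the following subtraction.

Put ${\bf k}_2={\bf p}-{\bf k}_1/2$. Only two contributions diverge at large $p$, both logarithmically: $C_2^{(1)}$, and the $m=1$ part of the last term in Eq.~(\ref{master}). In any dimension their integrands behave as
\begin{equation}
-V_1C_3\to\frac{u^2-uv}{p^2},\qquad \frac{2V_1R_1}{\Sigma P}\to-\frac{uv}{p^2},
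\label{hard}
\end{equation}
where $u$ and $v$ are evaluated at the angle between ${\bf p}$ and ${\bf k}_1$. Integrated over $p>1$, these are precisely $\delta_D-\delta_\nu$ and $-\delta_\nu$, where $\delta_\nu$ and $\delta_D$ are the one-loop differences between the running and bare parameters.

The term $C_2^{(1)}$ enters Eq.~(\ref{master}) with weight $\langle uv\rangle$ for $\nu$ and $2\langle u^2\rangle$ for $D$. The divergent parts are therefore $\langle uv\rangle(\delta_D-2\delta_\nu)$ and $\langle u^2\rangle(2\delta_D-3\delta_\nu)$. The one-loop terms are proportional to the bare $D/\nu^2$ and $D^2/\nu^3$. Rewriting them in running parameters cancels these divergent parts exactly, in $d$ dimensions. We may thus subtract the limits (\ref{hard}) over $p>1$ and then set $d=2$. This defines $\int'$. In particular, the renormalized spectrum is
\begin{equation}
C_2(q)=q^{-2}\left\{1+g\left[c_1-(\tilde B-\tilde C)\ln q\right]\right\},\qquad c_1=-2(1-\gamma)I_1,\qquad I_1=\int'\frac{V_1\Theta}{\Sigma}.
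\label{C2ren}
\end{equation}

\subsection{Two-loop coefficients}

In 2D write $x=(1+\sigma)/2$, where $\sigma$ is the cosine of twice the angle to ${\bf n}$. Then $u=(1+\gamma+\gamma\sigma)/2$ and $v=\gamma+\sigma/2$. We have $\langle\sigma_1^2\rangle=\frac12$, and $\langle\sigma_1\sigma_m\rangle=\frac12-\Delta/a_m$ for $m=2,3$. For these $m$,
\begin{equation}
\langle u_1v_m\rangle=\tilde C-\frac{\gamma\Delta}{4a_m},\qquad \langle u_1u_m\rangle=\tilde B-\frac{\gamma^2\Delta}{4a_m}.
\label{avg}
\end{equation}
Let $s=a_2+a_3$. At $a_1=1$ we have $\Sigma=1+s$, $a_2^{-1}+a_3^{-1}=s/P$ and $a_2^{-2}+a_3^{-2}=(s^2-2P)/P^2$. Besides $I_1$, we need
\begin{align}
L_0&=\int'\frac{V_1}{P}, & L_1&=\int'\frac{V_1\Theta s}{P}, & K_0&=\int'\frac{V_1\Theta s}{\Sigma P}, & K_1&=\int'\frac{V_1\Theta^2(s^2-2P)}{\Sigma P},\nonumber\\
J_0&=\int'\frac{V_1\Theta}{\Sigma^2}, & J_1&=\int'\frac{V_1\Theta^2s}{\Sigma^2}, & J_2&=\int'\frac{V_1\Theta\Delta}{\Sigma^3}. &&
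\end{align}

{\em Last term of Eq.~(\ref{master}).} By Eqs.~(\ref{Y}) and (\ref{avg}), it equals $2\tilde CI_0-\gamma I_2/2$ for $\nu$ and $2\tilde BI_0-\gamma^2I_2/2$ for $D$, where
\begin{equation}
I_0=\int'\frac{V_1}{\Sigma P}\sum_mR_m=\alpha L_0-I_1-K_0,\qquad
I_2=\int'\frac{V_1\Theta}{\Sigma}\Big(\frac{R_2}{a_2}+\frac{R_3}{a_3}\Big)=\alpha(L_1-4I_1)-K_1 .
\end{equation}

{\em Source terms for $\nu$.} Equations~(\ref{Snu}) and (\ref{C2ren}) give $S_2^{(1)}=2vc_1+\bar\lambda x(\tilde B-\tilde C)$, and $\langle ux\rangle=(2+3\gamma)/8$. In 2D, ${\cal D}\ln\Delta=2$ and ${\cal D}\ln a_m=2x_m$. Therefore
\begin{equation}
\frac{S_3^\nu}{C_3}=3\gamma+\sum_m\sigma_m\Big(1+\gamma+\frac{\bar\lambda a_m}{\Sigma}\Big),\qquad
\frac{\langle u_1S_3^\nu\rangle}{C_3}=\frac\gamma4\Big[10+11\gamma-2(1+\gamma)\Theta s-\frac{4\bar\lambda\Delta}{\Sigma}\Big].
\end{equation}
Collecting terms,
\begin{align}
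\tilde C_2={}&2\tilde C\,[I_0-(1-\gamma)I_1]-\frac\gamma2I_2+\frac{(1+2\gamma)(2+3\gamma)}{16}(\tilde B-\tilde C)\nonumber\\
&-\frac{\gamma(1-\gamma)}2\left[(10+11\gamma)J_0-2(1+\gamma)J_1-4(1+2\gamma)J_2\right].
\label{C2form}
\end{align}

{\em Source terms for $D$.} The first term of $S_2^D$ contributes $2\tilde Bc_1$ to Eq.~(\ref{master}), and $S_3^D$ contributes $-(1-\gamma)(12\tilde BJ_0-\gamma^2J_1)$. By Eq.~(\ref{C4}), the $C_4$ term contributes
\begin{equation}
-2\int'\langle u_1u_2\rangle\frac{a_2}{a_1+a_2}\Big(\frac{V_1}{a_2}+\frac{V_2}{a_1}\Big)C_3 .
\end{equation}
This integrand is absolutely integrable and homogeneous of degree $-2$ in the $a_m$. For such integrands, $\int'$ is proportional to the coefficient of the overall logarithm in $\int d^2k_1d^2k_2$, so it is invariant under permutations of the three legs. Symmetrizing in $1\leftrightarrow2$ replaces $a_2/(a_1+a_2)$ by $1/2$, and leaves
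\begin{equation}
-2\int'\langle u_1u_2\rangle\frac{V_1C_3}{a_2}=-(1-\gamma)\Big(2\tilde BK_0-\frac{\gamma^2}{2}K_1\Big).
\end{equation}
Collecting terms,
\begin{equation}
\tilde B_2=2\tilde B\left[I_0-(1-\gamma)(2I_1+K_0+6J_0)\right]-\frac{\gamma^2}2\left[I_2-(1-\gamma)(K_1+2J_1)\right].
\label{B2form}
\end{equation}

\section{Two-loop integrals}

Let $\varphi$ be the angle between ${\bf p}$ and ${\bf k}_1$, and let $y=2s-1=4p^2$ and $e=(1-s)/2$. Then
\begin{equation}
\Delta=\frac y4\sin^2\varphi,\qquad P=e^2+\Delta,\qquad V_1=\alpha(1-s)+\gamma\Delta,\qquad
\int'=\frac14\int_{1/2}^{s_{\max}}ds\int_0^{2\pi}\frac{d\varphi}{2\pi}.
\end{equation}
A cutoff $p<\Lambda$ gives $\ell\equiv\ln s_{\max}\simeq\ln2+2\ln\Lambda$. The subtraction over $p>1$ removes the $\ln\Lambda$, so it amounts to setting $\ell=\ln2$.

With $\xi=|1-s|/s$, we have $P/e^2=\cos^2\varphi+\xi^{-2}\sin^2\varphi$. The $\varphi$ averages of $(e^2/P)^j$ for $j=1,2,3$ are then $\xi$, $\xi(1+\xi^2)/2$ and $\xi(3+2\xi^2+3\xi^4)/8$. Those of $\Delta$ and $\Delta^2$ are $y/8$ and $3y^2/128$. Using $\Theta=1-e^2/P$ and $\Delta\Theta=\Delta-e^2\Theta$, we obtain all the averages required:
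\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \tfrac12<s<1 & s>1\\ \hline
\Theta & y/s & 1/s\\
\Theta^2 & y^2(1+s)/(2s^3) & (3s-1)/(2s^3)\\
\Theta^3 & y^3(2s^2+3s+3)/(8s^5) & (20s^2-15s+3)/(8s^5)\\
\Delta\Theta & y^2(2-s)/(8s) & (3s-2)/(8s)\\
\Delta\Theta^2 & y^3(1+s-s^2)/(8s^3) & (5s^2-5s+1)/(8s^3)\\
\Delta^2\Theta & y^3(2s^2-7s+8)/(128s) & (20s^2-25s+8)/(128s)\\
(1-s)/P & 4/s & -4/s\\
(1-s)\Theta/P & 2y/s^3 & -2y/s^3\\
(1-s)\Theta^2/P & 3y^2/(2s^5) & -3y^2/(2s^5)
\end{array}
\end{equation}
Write each integral as $Z=\alpha Z^\alpha+\gamma Z^\gamma$, following the two terms of $V_1$. The $s$ integrands are rational, with poles only at $s=0$ and $s=-1$. For example,
\begin{equation}
4J_0^\alpha=\int_{1/2}^1\frac{(1-s)(2s-1)}{s(1+s)^2}\,ds+\int_1^\infty\frac{1-s}{s(1+s)^2}\,ds=(1-G-\ln2)+(\ln2-1)=-G .
\end{equation}
Partial fractions give the following contributions from the two ranges of $s$:
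\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
Z & 4Z^\alpha,\ s<1 & 4Z^\alpha,\ s>1 & 32Z^\gamma,\ s<1 & 32Z^\gamma,\ s>1\\ \hline
L_0 & 4\ln2 & -4\ell & 8-8\ln2 & 8\ell\\
L_1 & 4\ln2-2 & 2-4\ell & 10-12\ln2 & 12\ell-4\\
I_1 & 6G-1-\ln2 & 2\ln2-\ell & \frac{13}2-27G+2\ln2 & 3\ell-5\ln2\\
K_0 & 6\ln2-2-6G & 2-6\ln2 & 12-16\ln2 & 16\ln2-4\\
K_1 & \frac14-\frac{27}2G+\frac{11}2\ln2 & \frac94-\frac{11}2\ln2 & 108G-\frac{39}2-16\ln2 & 16\ln2-\frac{11}2\\
J_0 & 1-G-\ln2 & \ln2-1 & 18G-\frac{13}2+2\ln2 & \frac52-2\ln2\\
J_1 & 9G-\frac12-3\ln2 & 3\ln2-\frac52 & \frac{37}2-81G+7\ln2 & \frac{13}2-7\ln2\\
J_2 & \frac{29}{32}-\frac{15}4G+\frac14\ln2 & \frac3{32}-\frac14\ln2 & \frac{63}2G-\frac{1115}{128}-\frac12\ln2 & \frac12\ln2-\frac5{128}
\end{array}
\end{equation}
At $\ell=\ln2$, every $\ln2$ cancels. Inserting $\alpha=(1+2\gamma)/4$, we find $L_0=\gamma/4$, $L_1=3\gamma/16$, and
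\begin{align}
64I_1&=24G-4+(5-6G)\gamma, & 16J_0&=-G+(7G-2)\gamma,\nonumber\\
8K_0&=-3G+(2-6G)\gamma, & 32J_1&=18G-6+(13-45G)\gamma,\nonumber\\
32K_1&=5-27G+(54G-15)\gamma, & 128J_2&=8-30G+(66G-19)\gamma,\nonumber\\
64I_0&=4+(54G-17)\gamma+8\gamma^2, & 32I_2&=15G-3+(18-75G)\gamma+(6G-2)\gamma^2 .
\end{align}
The four square brackets in Eqs.~(\ref{C2form}) and (\ref{B2form}) are then, in order,
\begin{align}
&\tfrac1{64}\left[8-24G+(84G-26)\gamma+(13-6G)\gamma^2\right], &&\tfrac1{32}\left[4-26G+(166G-51)\gamma+(112G-32)\gamma^2\right],\nonumber\\
&\tfrac1{64}\left[12-(3+54G)\gamma+(108G-14)\gamma^2\right], &&\tfrac1{32}\left[4+6G-30G\gamma+(9-30G)\gamma^2\right].
\end{align}
This gives
\begin{align}
256\,\tilde C_2&=8+(60-76G)\gamma+(56-144G)\gamma^2+(498G-133)\gamma^3+(424G-88)\gamma^4,\\
256\,\tilde B_2&=24+(42-108G)\gamma-(20+24G)\gamma^2+(390G-65)\gamma^3+(444G-78)\gamma^4 .
\end{align}
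Separately these depend on the scheme. Their combination $\tilde A_2=3\tilde C_2-\tilde B_2$ does not, and it is Eq.~(\ref{A2}) of the main text.

\section{Checks}

\begin{enumerate}
\item {\em KPZ limit.} For $\gamma=0$, the minimally subtracted flow of $g$ is known to have no terms beyond one loop~\cite{lassig,wiese2,wiese}. The scheme-independent coefficient $\tilde A_2(0)$ must therefore vanish. We find $\tilde C_2=1/32$ and $\tilde B_2=3/32$, so it does. This requires the $G$ terms of $I_1$, $K_0$ and $J_0$ to cancel, and it tests the finite part of the subtraction.

\item {\em Equal couplings.} For $\gamma=1$, Eq.~(\ref{Y}) gives $Y=0$. The nonlinearity then conserves $\int(\bm\nabla h)^2$, the Gaussian steady state is preserved, and $\zeta_\nu$ must equal $\zeta_D$. Both polynomials above give $702G-97$ at $\gamma=1$.

\item {\em Permutation identities.} The invariance of convergent integrals under permutations of the legs was not used in computing the table. It requires, for example,
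\begin{equation}
K_0^\alpha=6J_0^\alpha=-2\int'\frac\Theta\Sigma=-\frac32G,\qquad
K_0^\gamma=\frac23\int'\Theta^2=\frac14,\qquad
K_1^\alpha=4I_1^\gamma-L_1^\gamma=\frac{5-27G}{8}.
\end{equation}
The tabulated values satisfy all of these.
\end{enumerate}

\end{document}
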